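\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\overline{C}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{$2$-torsion in the Khovanov homology of proper links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumakovitch conjectured that the integral Khovanov homology of a link has $2$-torsion unless the link is built from unknots and Hopf links by connected sums and split unions. Cheng recently settled the case of knots. We prove the conjecture for all proper links, that is, links in which each component has even linking number with the union of the others. In particular, Khovanov torsion detects the unlink among algebraically split links, and hence among slice links and boundary links. For links that are not proper we do not settle the conjecture, but we show that the absence of $2$-torsion forces a linear relation among the basepoint actions.
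\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper concerns $2$-torsion in the unreduced Khovanov homology $Kh(L;\Z)$ of a link $L\subset S^3$. A \emph{forest of unknots} is a link obtained from unknots and Hopf links by connected sums and split unions. Such links have torsion-free Khovanov homology, and they are expected to be the only ones.

\begin{conj}[{Shumakovitch \cite[Conjecture 1]{Shu14}}]\label{conj}
If $L$ is not a forest of unknots, then $Kh(L;\Z)$ has an element of order two.
\end{conj}

Shumakovitch proved this for alternating links. Asaeda--Przytycki \cite{AP} and Przytycki--Sazdanovi\'c \cite{PS} treated large classes of adequate and semi-adequate links. For knots, Gujral--Wang \cite{GW} handled unknotting number one, and Cheng handled first the semi-adequate knots \cite{Che1} and then all knots \cite{Che2}. For links with several components, the results we know of require a special diagram or thin homology.

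Write $L=L_0\cup\dots\cup L_m$. We call $L$ \emph{proper} if $\lk(L_i,L\setminus L_i)$ is even for every $i$. A proper forest of unknots is an unlink, so the following theorem proves Conjecture \ref{conj} for proper links.

\begin{thm}\label{thm: main}
Suppose $L\subset S^3$ is a proper link other than an unlink. Then $Kh(L;\Z)$ has a direct summand $\Z/2$.
\end{thm}

\begin{cor}
Suppose $L$ is not an unlink. Then $Kh(L;\Z)$ has a direct summand $\Z/2$ in each of the following cases.
\begin{enumerate}[(1)]
\item All pairwise linking numbers of $L$ vanish. This includes slice links, boundary links, and Brunnian links with at least three components.
\item $L$ has two components and their linking number is even.
\end{enumerate}
\end{cor}

We stress that Conjecture \ref{conj} remains open for links that are not proper. For these we obtain a constraint. Let $\F=\Z/2$, and let $M=\widetilde{Kh}(L;\F)$ be the homology reduced at a point of $L_0$. A point of $L_i$ defines an operator $X_i$ on $M$, with $X_i^2=0$ and $X_0=0$.

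\begin{thm}\label{thm: relation}
Suppose $L\subset S^3$ is any link such that $Kh(L;\Z)$ has no direct summand $\Z/2$. Then
\[\sum_i\lk(L_i,L\setminus L_i)\,X_i=0\quad\text{on }M.\]
\end{thm}

\subsection{Strategy of the proof}
Our strategy in Khovanov homology resembles the one that Li and Ye \cite{LY} introduced for instanton homology. They compare dimensions in characteristics two and zero to show that, without $2$-torsion, the first differentials of certain spectral sequences must vanish. They then turn this vanishing into the hypothesis of a detection theorem, which in their case detects fibered knots. None of their instanton results is needed here.

In our setting there are three kinds of first differential on $M$: the Bar-Natan--Turner differential $b$ \cite{BN,Tur}, the first differential $d$ of Ballinger's spectral sequence \cite{Bal}, and the link-splitting differentials $\xi_r$ of Batson--Seed \cite{BS}. Their definitions are recalled below. The first step holds for all links.

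\begin{lem}\label{lem: vanishing}
Suppose $Kh(L;\Z)$ has no direct summand $\Z/2$. Then $b$, $d$ and all $\xi_r$ vanish on $M$.
\end{lem}

The second step produces the hypothesis of the split link detection theorem of Lipshitz--Sarkar \cite{LS}.

\begin{prop}\label{prop: free}
Suppose $L$ is proper, has at least two components, and $Kh(L;\Z)$ has no direct summand $\Z/2$. Then $M$ is free over $\F[X_i]/(X_i^2)$ for some $i\neq0$.
\end{prop}

The closest earlier work is Cheng's paper \cite{Che2}, and we owe it three things: the explicit form of Ballinger's complex in \S\ref{subsec: Koszul}, the automorphism $\Gamma_0$ in \S\ref{subsec: conjugation}, and the idea of playing a conjugation formula against nilpotence. Cheng shows that, for a knot with $b=0$, the group $M$ lies in one quantum grading modulo four. That statement already fails for the two-component unlink, so links need a different formula.

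Our formula uses operators $e_r$ attached to sublinks, modelled on the quadratic expressions in dot-sliding homotopies of Gorsky--Hogancamp--Mellit \cite{GHM} and Sano \cite{Sano}. We deform the Khovanov complex to first order in a variable $\nu$. Up to two correction terms, we find an automorphism that commutes with the basepoint actions and conjugates $\xi_r$ to $\xi_r+\nu e_r$. One correction is quadratic in the basepoint actions, and we show that it is harmless. The other is given by linking numbers, and it vanishes when $L$ is proper. Finally, $e_r$ and a basepoint action have commutator $\nu$. This is incompatible with the conjugation unless the action is free.

\section{Preliminaries}

\subsection{Basic setups}
Except for $Kh(L;\Z)$, everything is over $\F$, and $[a,b]=ab+ba$. The reduced Bar-Natan complex assigns to a resolution the ring
\[\F[h][X_\gamma]/(X_\gamma^2+hX_\gamma),\]
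with one variable for each circle $\gamma$ and with the variable of the marked circle set to zero. A merge identifies two variables, and a split is multiplication by $X_\gamma+X_{\gamma'}+h$. At $h=0$ the homology is $M$. Let $H_R$ be the homology over $R=\F[h]/(h^2)$. The map $b$ is the connecting homomorphism in the exact triangle relating $M$, $H_R$ and $M$.

\begin{lem}\label{lem: b}
Suppose $Kh(L;\Z)$ has no direct summand $\Z/2$. Then $b=0$. Hence $H_R$ is free over $R$ and $M=H_R/hH_R$, and an $R$-linear endomorphism of $H_R$ that is killed by $h$ induces zero on $M$.
\end{lem}
\begin{proof}
The hypothesis says that the Bockstein map on $Kh(L;\F)$ is zero. By \cite[Lemma 3.2.A]{Shu21}, the unreduced version of $b$ is the commutator of the Bockstein map with another operator, so it is zero as well. The quotient map $Kh(L;\F)\to M$ intertwines the two versions of $b$, and it is onto by \cite[\S3]{Shu14}.
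\end{proof}

We use two detection results.

\begin{thm}[Lipshitz--Sarkar \cite{LS}]\label{thm: LS}
The module $M$ is free over $\F[X_i]/(X_i^2)$ if and only if some embedded sphere in $S^3\setminus L$ separates $L_0$ from $L_i$.
\end{thm}

\begin{thm}[{Cheng \cite[Theorem 1.1]{Che2}}]\label{thm: Cheng}
If $K$ is a nontrivial knot, then $Kh(K;\Z)$ has a direct summand $\Z/2$.
\end{thm}

\subsection{Labelings of a diagram}
Fix a connected oriented diagram of $L$ with $n\ge1$ crossings, and mark an edge of $L_0$. A \emph{labeling} assigns an element of $\F$ to each edge, with zero on the marked edge, so that the four labels at every crossing sum to zero. Equivalently, one labels the regions, with zero on the two regions along the marked edge, and gives each edge the sum of its two neighbours. Thus the labelings form a space $\cL$ of dimension $n$. The checkerboard coloring splits it as $\cL^b\oplus\cL^w$. Let $S$ be the polynomial ring generated by the dual space $\cL^*$ and $h$.

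At a crossing $j$, let $y_j$ be the sum of the two labels on either strand. Let $\theta_j$ be the sum of the two labels joined by either arc of the oriented smoothing. For the other smoothing this sum is $\theta_j+y_j$. One of $\theta_j$ and $\theta_j+y_j$ is the sum of the two black regions at $j$, and the other is the sum of the two white regions. Put
\[x_j=y_j+h.\]

Choose a set $J$ of $m$ crossings that join the components of $L$ in a tree. Removing an edge $r\in J$ from the tree divides $L$ into two sublinks. Let $I_r$ be the set of crossings between these two sublinks, so that $I_r\cap J=\{r\}$.

The oriented smoothing of the crossings in $J$ is a knot diagram. Put $A_{ij}=1$ if $i,j\notin J$ occur in the cyclic order $i,j,i,j$ along this knot, and $A_{ij}=0$ otherwise. The matrix $A$ is symmetric with zero diagonal, and its rows sum to zero by the Gauss parity condition. Define
\[z_r=\theta_r\quad(r\in J),\qquad a_j=\sum_iA_{ij}x_i,\qquad \zeta_j=\sum_{r\,:\,j\in I_r}z_r.\]

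\begin{lem}\label{lem: linear}
The ring $S$ is the polynomial ring on $h$, the $x_j$ with $j\notin J$, and the $z_r$. The derivation $\partial_r=\partial/\partial z_r$ kills every $x_j$. Moreover,
\[\theta_j=a_j+\zeta_j,\qquad\sum_{j\in I_r}x_j=0,\qquad\sum_j\theta_j=\sum_jx_j\theta_j=\sum_jx_j\theta_j(\theta_j+y_j)=0.\]
\end{lem}
\begin{proof}
The labelings with all $z_r=0$ are the labelings of the knot diagram. The $y_j$ with $j\notin J$ are coordinates on them. Following the knot between its two visits to $j$ gives $\theta_j=\sum_iA_{ij}y_i=a_j$ there.

A complement to this subspace has one basis vector for each $r$. It is the labeling that equals $1$ on the sublink cut off from $L_0$ by $r$, and $0$ elsewhere. On it all $y_j$ vanish, and $\theta_j=1$ exactly when $j\in I_r$. This proves the claims about $S$ and $\partial_r$, and the first identity.

Summing the changes of label along that sublink gives $\sum_{I_r}y_j=0$, and $|I_r|$ is even. This is the second identity. The rest follow by substitution, using the symmetry of $A$ and $\theta_j^2=\sum_iA_{ij}x_i^2+\sum_{r:j\in I_r}z_r^2$.
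\end{proof}

\subsection{The Koszul complex}\label{subsec: Koszul}
This subsection extends the model of \cite[\S3]{Che2} to links. Let $\cC$ be the free $S$-module with basis indexed by $(\tau,\kappa)\in\{0,1\}^n\times\{0,1\}^n$. Here $\tau$ is a resolution, with $\tau_j=0$ for the oriented smoothing. The \emph{height} is the usual homological grading of the cube of resolutions. The \emph{weight} of a basis vector is $\sum\kappa_j$, and the variables of $S$ have weight two.

We use the following $S$-linear operators at a crossing $j$. Operators at different crossings commute, and we drop the index in local formulas.
\begin{itemize}
\item $c$ changes $\kappa$ from $0$ to $1$ with coefficient $1$, and from $1$ to $0$ with coefficient $x$.
\item $p$ changes $\kappa$ from $1$ to $0$ with coefficient $1$, and kills the vectors with $\kappa=0$.
\item $E$ is the identity map from the $0$-resolution to the $1$-resolution, and $F$ is the identity map in the opposite direction. Each is zero on the other resolution.
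\item $\omega$ is multiplication by $\tau+\kappa\in\F$.
\end{itemize}
Thus $c^2=x$, $cp=\kappa$, $[c,p]=[E,F]=1$, and each of $c,p,E,F$ exchanges the two eigenspaces of $\omega$. Put
\[B_j=c_j\omega_j,\qquad G_j=F_j\omega_j,\qquad D_j=c_jE_j,\qquad H_j=c_jF_j,\]
\[Q=\sum_j(\theta_jc_j+y_jB_j),\qquad D=\sum_jD_j.\]
We have $Q^2=\sum x_j\theta_j(\theta_j+y_j)=0$ and $D^2=[Q,D]=0$. Direct computation gives the following table, where $\epsilon=1$ at a positive crossing and $\epsilon=0$ at a negative one.
\begin{equation}\label{eq: table}
\begin{array}{c|ccccccc}
 & c&B&\omega&F&G&Fp&H\\ \hline
{[Q,\,\cdot\,]}& xy&x\theta&\theta c+yB&yH&\theta H&F(\theta+y\omega)&0\\
{[D,\,\cdot\,]}& 0&0&0&c&B&\omega+\epsilon&x
\end{array}
\end{equation}
Also, $H$ commutes with every operator in the top row.

For a basis vector, let $k$ be the number of crossings with $\omega_j=1$. Then $D_j$ and $H_j$ preserve $k$, while $Q$ changes it by $\pm1$. Let $\cK=H_*(\cC,Q)$.

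\begin{lem}\label{lem: homology}
The complex $(\cK,D)$ is the reduced Bar-Natan complex, and $D_j$ and $H_j$ act as the two saddle maps at $j$. All of $\cK$ lies in one parity of $k$.
\end{lem}
\begin{proof}
Fix $\tau$, and put $\beta_j=\theta_j+\tau_jy_j$ and $\beta_j'=\beta_j+y_j$. The summand of $\cC$ at $\tau$ is $S\otimes\Lambda^*\F^n$. On it, $Q$ is the wedge product with $(\beta_j)$ plus the contraction with $(x_j\beta_j')$. The common kernel $\cL_\tau$ of the $\beta_j$ consists of the labelings that are constant on each circle. The image $W$ of $(\beta_j)\colon\cL\to\F^n$ has codimension $\dim\cL_\tau$.

Extend a basis of $W$ to a basis of $\F^n$. In this basis, the wedge coefficients are $\dim W$ independent linear forms followed by zeros. Exclude these variables, as in \cite[Lemma 3.1]{Che2}. What remains is the Koszul complex, over the polynomial ring on $\cL_\tau^*$ and $h$, of the elements $l_v^2+hl_v$. Here $l_v=\sum v_jy_j$, and $v$ runs over the added basis vectors.

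Lemma \ref{lem: linear} gives $\sum\beta_j\beta_j'=0$. Polarizing this shows that $l_v$ vanishes on $\cL_\tau$ for $v\in W$. Since the diagram is connected, the $y_j$ span $\cL_\tau^*$. So the $l_v$ for the added vectors are coordinates on $\cL_\tau$. Hence the homology is the Bar-Natan module of $\tau$, with a generator of weight $\dim W$. As $\dim W$ changes by one along each edge of the cube, the parity claim follows.

The two maps along an edge have weight one, and their composite is $x_j$, which is nonzero. By weight, the merge must take generator to generator. The split is then multiplication by $x_j$.
\end{proof}

We call this parity of $k$ \emph{even}, and the other parity \emph{odd}. Since $\cK$ is free over $\F[h]$, the lemma also holds over $R$ and at $h=0$.

\begin{lem}\label{lem: gluing}
Suppose an $S$-linear endomorphism of $\cK$ has weight two, preserves each resolution, and commutes with all $D_j$ and $H_j$. Then it is multiplication by a unique linear form in $S$. The same holds at $h=0$.
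\end{lem}
\begin{proof}
At $\tau$ the endomorphism is multiplication by a multiple of $h$ plus a linear form on $\cL_\tau$. It commutes with the merges. So at adjacent resolutions the multiples of $h$ agree, and the forms agree on the intersection of their domains.

Each $\beta_j$ is a sum of two black or of two white regions, so $\cL_\tau=\cL^b_\tau\oplus\cL^w_\tau$. Let $\tau_b$ be the resolution at which every $\beta_j$ is white, so that $\cL^b_{\tau_b}=\cL^b$. Every resolution on a shortest path from $\tau_b$ to $\tau$ has $\cL^b_\tau$ in its domain. Thus the form at $\tau$ agrees on $\cL_\tau^b$ with the form at $\tau_b$. The same argument applies to the white summand.
\end{proof}

\section{Vanishing of the first differentials}
In this section, we prove Lemma \ref{lem: vanishing}. Put
\[\xi_r=\sum_{j\in I_r}H_j,\qquad\eta_r=\sum_{\substack{i<j\\ i,j\in I_r}}H_iH_j.\]
By Lemma \ref{lem: linear}, we have $\xi_r^2=[D,\xi_r]=0$ and
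\begin{equation}\label{eq: eta}
[D,\eta_r]=\sum_{j\in I_r}x_jH_j.
\end{equation}

Next we define $d$, over $R$ or at $h=0$. Represent a class in $H_*(\cK,D)$ by an even $v_0$ with $Qv_0=0$ and $Dv_0=Qv_1$, where $v_1$ is odd. Then $Dv_1$ is an odd $Q$-cycle, so $Dv_1=Qv_2$ for some even $v_2$. Put $d[v_0]=[Dv_2]$. This is the third differential of the spectral sequence of the height filtration. It is $S$-linear and compatible with setting $h=0$.

\medskip\noindent
{\bf Lemma \ref{lem: vanishing}.} {\it Suppose $Kh(L;\Z)$ has no direct summand $\Z/2$. Then $b$, $d$ and all $\xi_r$ vanish on $M$.}
\begin{proof}
By Lemma \ref{lem: b}, it suffices to show that $h\xi_r=hd=0$ on $H_R$. Since $[Q,F_j]=y_jH_j$, we have $x_jH_j=hH_j$ on $\cK$. So \eqref{eq: eta} gives $h\xi_r=0$ on $H_R$.

For $d$, consider
\[\Phi=\sum_{i<j}(B_iB_j+A_{ij}c_ic_j)+\sum_j\theta_j\omega_j+\sum_r(z_r^2+hz_r)\partial_r.\]
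Use \eqref{eq: table}, Lemma \ref{lem: linear} and $[Q,\partial_r]=\sum_{I_r}c_j$. The commutators of $Q$ with the three sums are
\[\sum_j\big(x_j\theta_jB_j+(a_j^2+ha_j)c_j\big),\qquad\sum_j\theta_j(\theta_jc_j+y_jB_j),\qquad\sum_j(\zeta_j^2+h\zeta_j)c_j.\]
Their sum is $h\sum_j\theta_j(c_j+B_j)$, which is $h$ times the part of $Q$ that raises $k$.

Fix an integer $k_0$ in the even class, and put $\Psi=\Phi+h\lfloor(k-k_0)/2\rfloor$. Then $[Q,\Psi]=hQ$ on even vectors and $[Q,\Psi]=0$ on odd vectors. Moreover, $\Psi$ preserves parity and commutes with every $D_j$ and $H_j$. So $\Psi$ acts on $\cK$. The action is $S$-linear because $z_r^2+hz_r=0$ on $\cK$. By Lemma \ref{lem: gluing} it is multiplication by an element of $S$, and so it commutes with $d$.

On the other hand, if $(v_0,v_1,v_2)$ computes $d[v_0]$, then $(\Psi v_0,\Psi v_1,\Psi v_2+hv_2)$ computes $d[\Psi v_0]$. Hence $[d,\Psi]=hd$, and therefore $hd=0$.
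\end{proof}

\section{A conjugation formula for links}
From now on we set $h=0$. Thus $x_j=y_j$, the complex $(\cK,D)$ has homology $M$, and $z_r^2=0$ on $\cK$.

\subsection{A first-order deformation}
Let $\lambda$ be a variable of height $-1$, and put $\nu=\lambda^2$ and $\partial=Q+\lambda D$. Define
\[C=\Big\{\sum_{i\ge0}\lambda^iv_i\in\cC[\lambda]\ \Big|\ v_i\text{ has parity }i,\ Qv_0=0\Big\},\qquad\delta=\lambda^{-1}\partial.\]
Then $(C,\delta)$ is a complex of free $\F[\nu]$-modules. We use two of its quotients, $V=C/\nu^2C$ and
\[\bC=(\ker Q)_{\rm even}\ \oplus\ \lambda\,\cC_{\rm odd}\ \oplus\ \lambda^2\,(\cC_{\rm even}/\im Q).\]
An operator $\sum\lambda^iY_i$ acts on $C$, $V$ and $\bC$ if $Y_i$ changes parity by $i$ and $[Q,Y_0]=0$. On $\bC$ we have the following rules.
\begin{itemize}
\item Terms of order $\lambda^3$ act as zero.
\item $\nu\bC\cong\cK$. In particular $\nu z_r^2=0$.
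\item If $[Q,Y]=0$, then $\nu Y$ depends only on the action of $Y$ on $\cK$.
\end{itemize}

Order $J$, and put
\[\Xi=\sum_{s<t}z_sz_t\xi_s\xi_t.\]
Let $\delta_1$ be $\delta$ plus any subset of the terms of $\Xi$. It is a differential. The maps
\[\bC/\nu\bC=C/\nu C\to\cK,\quad v\mapsto[v_0],\qquad\text{and}\qquad V\to\bC\]
are quasi-isomorphisms for $\delta_1$. Indeed, their kernels are three-term complexes that are exact for $\lambda^{-1}Q$, because $Q$ has no odd homology. For $\delta_1=\delta$, the connecting homomorphism of $\nu\bC\to\bC\to\bC/\nu\bC$ is $d$.

For $r\in J$, define
\[e_r'=\eta_r+\lambda\sum_{j\in I_r}F_j,\qquad e_r=e_r'+\nu\partial_r,\qquad c^r=\sum_{j\in I_r}c_j,\qquad\vartheta_r=p_r\beta_r'+B_r+\lambda E_rp_r,\]
where $\beta_r'=\theta_r+(\tau_r+1)y_r$. The $e_r'$ commute with each other and square to zero.

\begin{lem}\label{lem: operators}
We have
\[[\partial,e_r']=\lambda^2c^r,\qquad[\partial,e_r]=0,\qquad[e_r,z_r]=\nu,\qquad[e_r,z_s]=0\quad(s\ne r),\]
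\[[\partial,\vartheta_r]=z_r^2,\qquad[\xi_r,\vartheta_r]=\lambda+[\partial,F_rp_r].\]
For $s\neq r$, the operators $\vartheta_r$ and $F_rp_r$ commute with $\xi_s$, $e_s'$ and $\vartheta_s$.
\end{lem}
\begin{proof}
The first line follows from \eqref{eq: table}, \eqref{eq: eta} and $[Q,\partial_r]=c^r$. The second follows from \eqref{eq: table} and the local identities
\[[Q,p\beta']=\theta(\theta+y),\qquad[D,p\beta']=[Q,Ep]=E(\theta+y\omega),\qquad[D,Ep]=0,\]
\[[H,p\beta']=[Q,Fp],\qquad[H,Ep]+[D,Fp]=1.\]
The last claim holds because $r\notin I_s$.
\end{proof}

\subsection{The conjugation}\label{subsec: conjugation}

\begin{prop}\label{prop: conjugation}
There are a linear form $\ell=\sum_r\gamma_rz_r$ and an isomorphism of complexes
\[\Gamma\colon(\bC,\delta+\Xi)\to(\bC,\delta+\nu\ell)\]
with the following properties.
\begin{enumerate}[(1)]
\item $\Gamma$ commutes with $\nu$ and with every $z_s$.
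\item For every $r$, the maps $\xi_r\Gamma$ and $\Gamma(\xi_r+\nu e_r)$ are chain homotopic.
\item Switching a crossing $j$ of the diagram changes $\gamma_r\in\F$ if and only if $j\in I_r$.
\end{enumerate}
\end{prop}
\begin{proof}
We conjugate $\partial+\lambda\Xi$ by five $S$-linear operators in turn. We work modulo $\lambda^4$, which suffices on $\bC$ after division by $\lambda$.

Let $\cN$ be the $S[\lambda]$-algebra generated by the $F_j$, $G_j$ and $H_j$. A product of two of these with the same index is zero. So $\cN$ is commutative, and its elements without constant term square to zero. Put
\[T_j=\theta_jH_j=[Q,G_j],\qquad T_j'=x_jH_j=[Q,F_j],\qquad P=\sum_{i<j}(T_iT_j+A_{ij}T_i'T_j').\]

{\bf Step 0.} For $u=\sum u_jH_j$ with $u_j\in S$, put $u^{[2]}=\sum_{i<j}u_iu_jH_iH_j$. Then
\[(u+u')^{[2]}=u^{[2]}+u'^{[2]}+uu'.\]
For a pair $\pi=\{i,j\}$ with $A_{ij}=1$, put $H_\pi=H_iH_j$ and $T_\pi=[D,H_\pi]=x_iH_j+x_jH_i$. Order these pairs. By Lemma \ref{lem: linear}, we have $\sum T_j=\sum T_\pi+\sum z_r\xi_r$. Applying $u\mapsto u^{[2]}$ to this gives
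\[P+\sum_rz_r^2\eta_r=\Xi+\sum_{\pi<\pi'}T_\pi T_{\pi'}+\sum_{\pi,r}T_\pi z_r\xi_r.\]
Define
\[\Gamma_0=\prod_{\pi<\pi'}(1+H_\pi T_{\pi'})\prod_{\pi,r}(1+H_\pi z_r\xi_r).\]
Each factor has the form $1+g$ with $g^2=[Q,g]=g[D,g]=0$. Conjugating by it adds $\lambda[D,g]$ to $\partial$. So $\Gamma_0$ conjugates $\partial+\lambda\Xi$ to
\[\partial+\lambda P+\lambda\sum_rz_r^2\eta_r.\]

{\bf Step 1.} Let $g_\alpha$ run through the operators $G_iT_j$ and $A_{ij}F_iT_j'$ with $i<j$, and put $\Gamma_1=\prod(1+\lambda g_\alpha)$. We have $\sum[Q,g_\alpha]=P$ and $g_\alpha[Q,g_\alpha]=g_\alpha[D,g_\alpha]=0$. Conjugating by $\Gamma_1$ therefore gives
\[\partial+\lambda\sum_rz_r^2\eta_r+\lambda^2Y+\lambda^3\Omega,\]
where $\Omega=\sum_{\alpha<\alpha'}[[D,g_\alpha],g_{\alpha'}]$ and
\[Y=\sum_\alpha[D,g_\alpha]=\sum_{i<j}\big(B_iT_j+x_j\theta_jG_i+A_{ij}(c_iT_j'+x_j^2F_i)\big).\]
The only nonzero commutators of $B$ or $c$ with a generator of $\cN$ are $[B,F]=[c,G]=H$. So each term of $\Omega$ is some $H_i$ times two factors of the form $T_j$ or $T_j'$. Hence $\Omega$ commutes with $Q$ and acts as zero on $\cK$.

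{\bf Step 2.} Put $\Gamma_2=1+\lambda^2g$, where
\[g=\sum_{i<j}(B_iG_j+A_{ij}c_iF_j)+\sum_j\theta_jF_jp_j.\]
Using \eqref{eq: table} and $\sum x_j\theta_j=0$, we find
\[Y+[Q,g]=\sum_j(x_j\theta_jG_j+a_j^2F_j)+\sum_j(\theta_j^2F_j+x_j\theta_jG_j)=\sum_j\zeta_j^2F_j=\sum_rz_r^2\sum_{j\in I_r}F_j.\]
Since $g$ commutes with every $H_j$, conjugating by $\Gamma_2$ gives
\[\partial'=\partial+\lambda\sum_rz_r^2e_r'+\lambda^3([D,g]+\Omega).\]

{\bf Step 3.} Put $U_r=1+\lambda\vartheta_re_r'$ and $\Gamma_3=\prod_rU_r$. Lemma \ref{lem: operators} and $(e_r')^2=0$ give
\[\partial U_r+U_r(\partial+\lambda z_r^2e_r')=\lambda^3\vartheta_rc^r,\]
and $U_r$ commutes with $e_s'$ and $U_s$ for $s\ne r$. So $\Gamma_3$ conjugates $\partial'$ to $\partial''=\partial+\lambda^3(\rho+\Omega)$, where
\[\rho=\sum_{i<j}(B_iB_j+A_{ij}c_ic_j)+\sum_j\theta_j(\omega_j+\epsilon_j)+\sum_r(p_r\beta_r'+B_r)c^r.\]

{\bf Step 4.} The equation $(\partial'')^2=0$ modulo $\lambda^4$ gives $[Q,\rho]=0$. The first two sums in $\rho$ commute with all $D_j$ and $H_j$. The commutators of the third sum with $D_r$ and $H_r$ are $[Q,E_rp_rc^r]$ and $[Q,F_rp_rc^r]$, because $[Q,c^r]=\sum_{I_r}x_j^2=0$. Its commutators with the other $D_j$ and $H_j$ vanish.

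By Lemma \ref{lem: gluing}, $\rho$ acts on $\cK$ as a linear form. Write this form as $\ell+\sum_{j\in Z}x_j$, with $\ell=\sum\gamma_rz_r$ and $Z$ a set of crossings outside $J$. On $\bC$ we then have $\lambda^{-1}\partial''=\delta+\nu\ell+\nu\sum_Zx_j$. Conjugating by $\Gamma_4=1+\nu\sum_ZH_j$ removes the last sum.

\smallskip
Let $\Gamma=\Gamma_4\Gamma_3\Gamma_2\Gamma_1\Gamma_0$. Each factor acts invertibly on $\bC$, and (1) is clear.

For (2), all factors other than $U_r$ commute with $\xi_r$, and all factors commute with $\nu e_r$ on $\bC$. Let $U'=\prod_{s\ne r}U_s$. By Lemma \ref{lem: operators},
\[[\xi_r,\Gamma_3]=\lambda^2e_r'U'+\lambda[\partial,F_rp_r]e_r'U'.\]
Modulo $\lambda^3$, the first term is $\Gamma_3\nu e_r$. The second is $\partial''\Theta+\Theta\partial'$ with $\Theta=\lambda F_rp_re_r'U'$. To see this, note that $\partial U'+U'\partial'\equiv\lambda z_r^2e_r'U'$, which is killed by $e_r'$. So $\lambda\Theta$ is the required homotopy on $\bC$.

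For (3), switching $j$ exchanges $E_j$ and $F_j$ and leaves $\cC$ and $Q$ unchanged. In the formula for $\rho$, only $\epsilon_j$ changes. Thus $\rho$ changes by $\theta_j=a_j+\zeta_j$, and $\ell$ changes by $\zeta_j$.
\end{proof}

\subsection{Removing the cross terms}
In this subsection, we show that $\Xi$ can be ignored for our purposes. The reader interested only in two-component links may skip the proof below, since then $\Xi=0$.

Assume that $d$ and all $\xi_s$ vanish on $M$. Then $\bH=H_*(\bC,\delta)$ is free over $\F[\nu]/(\nu^2)$. Choose a basis homogeneous for the height, identify $\bH$ with $M[\nu]/(\nu^2)$, and write a $\nu$-linear endomorphism as $X=X^0+\nu X^\nu$. Fix $r\in J$, and put
\[K_r=\im z_r^0+\sum_sz_s^0(\ker z_r^0)\ \subset\ \ker z_r^0\ \subset\ M.\]

\begin{prop}\label{prop: cross}
Under this assumption, there is a $\nu$-linear isomorphism $\phi\colon\bH\to H_*(\bC,\delta+\Xi)$ such that
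\[\phi^{-1}X\phi=X+\nu Y_X\qquad\text{for }X=z_s,\ \xi_s,\ \nu e_r.\]
Here $Y_{\nu e_r}=0$, and $Y_{z_r}$ and $Y_{\xi_r}$ map $\ker z_r^0$ into $K_r$.
\end{prop}
\begin{proof}
We add the terms of $\Xi$ one at a time, beginning with those that do not involve the index $r$. Suppose the statement holds for $\delta_1$. In particular, its homology is free with reduction $M$, and every $\xi_s$ vanishes on this reduction. Let
\[\delta_2=\delta_1+z\xi_s\xi_t,\qquad z=z_sz_t.\]
Note that $\nu z\delta_1=\nu z\delta_2$ on $\bC$, since $\nu z_s^2=0$.

{\bf A minimal model.} Let $\mathcal P=\F[\nu,u_s,u_t]/(\nu^2,u_s^2,u_t^2)$. Give $V[u_s,u_t]/(u_s^2,u_t^2)$ the differential $\hat\delta=\delta_1+u_s\xi_s+u_t\xi_t$. The homological perturbation lemma gives a $\mathcal P$-linear homotopy equivalence $\iota$ to this complex from a complex $(M\otimes\mathcal P,\bar\delta)$. By our assumptions, $\bar\delta$ has no constant or linear terms:
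\[\bar\delta=\nu u_s\alpha_s+\nu u_t\alpha_t+u_su_t(\cdots).\]
Write $\iota=v+u_sv_s+u_tv_t+\cdots$, where $v,v_s,v_t$ are $\nu$-linear maps. Then
\[\delta_1v=0,\qquad\delta_1v_s=\xi_sv+\nu v\alpha_s,\qquad\delta_1v_t=\xi_tv+\nu v\alpha_t.\]
Define a map $M[\nu]/(\nu^2)\to\bC$ by
\[\varphi=v+z\xi_sv_t+\nu zv_s\alpha_t.\]
The equations above and $\xi_s^2=0$ give $\delta_2\varphi=0$.

{\bf The map $\varphi$ induces an isomorphism on homology.} It suffices to check this modulo $\nu$, so we work in $\cK$, where $z_s^2=0$. Suppose $\varphi(\mu)=\delta_2w$. Then
\[v(\mu)=\delta_1w+z\xi_sw',\qquad w'=v_t(\mu)+\xi_tw,\]
and $\delta_1w'=z\xi_s\xi_tw'$. So $z_sw'$ is a $\delta_1$-cycle, and $\xi_sz_sw'$ is a $\delta_1$-boundary. Hence $v(\mu)$ is a $\delta_1$-boundary and $\mu=0$. This proves injectivity. On $\cK$ the differential $\delta_2$ is $D$ plus terms of lower height, so $\dim H_*(\cK,\delta_2)\le\dim M$. Thus the map is bijective.

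{\bf The operators.} Each $X$ in the statement commutes on $V$ with $\delta_1$, $z$, $\xi_s$ and $\xi_t$. It therefore induces a $\mathcal P$-linear chain map
\[\bar X=X^0+\nu X^\nu+u_s(X^s+\nu X^{\nu s})+u_t(X^t+\nu X^{\nu t})+\cdots\]
with $X\iota=\iota\bar X+\hat\delta\Theta+\Theta\bar\delta$ for some $\Theta=\Theta_0+u_s\Theta_s+u_t\Theta_t+\cdots$. Here $X^0$ commutes with $\alpha_s$ and $\alpha_t$, since $\bar X$ is a chain map. Take the coefficients of $1$, $u_s$ and $u_t$ in this equation, and substitute them into $X\varphi$. The two terms $\nu z\xi_s\Theta_0\alpha_t$ cancel, and we obtain
\begin{multline*}
X\varphi=\varphi(X^0+\nu X^\nu)+z\xi_sv(X^t+\nu X^{\nu t})+\nu zvX^s\alpha_t\\
+\delta_2(\Theta_0+z\xi_s\Theta_t+\nu z\Theta_s\alpha_t).
\end{multline*}
Next,
\[z\xi_sv=\delta_2(zv_s)+\nu zv\alpha_s+z_s^2\cdot z_t^2\xi_s\xi_tv_s.\]
The last term takes values in the $\delta_2$-boundaries. Indeed, the values of $z_t^2\xi_s\xi_tv_s$ are $\delta_2$-cycles with zero image in $\cK$. They are therefore homologous to elements of $\nu\bC$, which $z_s^2$ kills. Finally, $\nu zv=\nu z\varphi$. So on homology we have
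\begin{equation}\label{eq: cross}
\varphi^{-1}X\varphi=X^0+\nu X^\nu+\nu z_s^0z_t^0(\alpha_sX^t+X^s\alpha_t).
\end{equation}

It remains to examine the last term of \eqref{eq: cross}. Since $\bar\delta$ has no terms of order less than two, any relation that holds up to homotopy among the operators $X$ holds exactly among the $\bar X$ to first order.
\begin{itemize}
\item If $X=\nu e_r$, then $\bar X$ is divisible by $\nu$, and the term is zero.
\item If $r\in\{s,t\}$, the term has image in $\nu\cdot\im z_r^0$.
\item If $r\notin\{s,t\}$ and $X=\xi_r$, then $X^s$ and $X^t$ commute with $z_r^0$, because $[\xi_r,z_r]=0$ and $\xi_r^0=0$.
\item If $r\notin\{s,t\}$ and $X=z_r$, then $\hat\delta$ does not involve $\xi_r$, by our choice of order. Lemma \ref{lem: operators} gives $z_r^2=[\hat\delta,\lambda\vartheta_r]$. So again $X^s$ and $X^t$ commute with $z_r^0$.
\end{itemize}
In the last two cases the term is $\nu z_s^0$ times an operator that commutes with $z_r^0$, so its coefficient maps $\ker z_r^0$ into $K_r$. This completes the induction.
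\end{proof}

\section{$2$-torsion for proper links}
In this section, we prove the results stated in the introduction. Two edge labels on one component differ by a sum of the $x_j$, and $x_j=[D,H_j]$. So if $r\in J$ is a crossing between $L_i$ and $L_{i'}$, then
\begin{equation}\label{eq: z}
z_r^0=X_i+X_{i'}\quad\text{on }M.
\end{equation}

\subsection{Linking numbers}

\begin{lem}\label{lem: ell}
If $Kh(L;\Z)$ has no direct summand $\Z/2$, then $\ell$ acts as zero on $M$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: vanishing} and Propositions \ref{prop: conjugation} and \ref{prop: cross}, the homology of $(\bC,\delta+\nu\ell)$ has dimension $2\dim M$. Hence the connecting homomorphism of $\nu\bC\to\bC\to\bC/\nu\bC$ is zero. This homomorphism is $d+\ell=\ell$.
\end{proof}

\begin{lem}\label{lem: gamma}
For any link $L$, we have $\gamma_r\equiv\sum_i\lk(L_i,L\setminus L_i)\pmod2$, where the sum runs over the components on one side of the edge $r$ of the tree.
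\end{lem}
\begin{proof}
Modulo two, the right side is the linking number between the two sides of $r$. By Proposition \ref{prop: conjugation}(3), the two sides of the congruence change in the same way when a crossing is switched. So we may assume that the diagram represents an unlink. Then $Kh(L;\Z)$ is torsion-free and $M=\F[X_1,\dots,X_m]/(X_i^2)$. By \eqref{eq: z}, the $z_r^0$ are linearly independent. Lemma \ref{lem: ell} gives $\gamma_r=0$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: relation}]
By \eqref{eq: z}, the coefficient of $X_i$ in $\ell$ is the sum of $\gamma_r$ over the edges $r$ at $L_i$. By Lemma \ref{lem: gamma}, this is $\sum_{i'\ne i}\lk(L_{i'},L\setminus L_{i'})$. The sum over all components is even, so the coefficient is $\lk(L_i,L\setminus L_i)$ modulo two. Now apply Lemma \ref{lem: ell}.
\end{proof}

\subsection{Freeness of the basepoint action}
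We restate the two remaining results before proving them.

\medskip\noindent
{\bf Proposition \ref{prop: free}.} {\it Suppose $L$ is proper, has at least two components, and $Kh(L;\Z)$ has no direct summand $\Z/2$. Then $M$ is free over $\F[X_i]/(X_i^2)$ for some $i\neq0$.}
\begin{proof}
Choose $r\in J$ joining $L_0$ to some $L_i$, so that $z_r^0=X_i$. By Lemma \ref{lem: vanishing}, Proposition \ref{prop: cross} applies. On $\bH=M[\nu]/(\nu^2)$, write
\[z_r=z_r^0+\nu f,\qquad\xi_r=\nu\xi',\qquad e_r=e+\nu e_r^\nu.\]
The operators $f$, $\xi'$ and $e$ change the height by $2$, $1$ and $-2$, respectively. Put $N=(\ker z_r^0)/K_r$, a finite-dimensional graded space.

Both $\xi'$ and $e$ commute with all $z_s^0$, so they act on $N$. By Lemma \ref{lem: operators}, we have $z_r^2=0$ on $\bH$, so $[f,z_r^0]=0$. The relation $[z_r,z_s]=0$ gives $[f,z_s^0]=[z_r^0,z_s^\nu]$. Hence $f$ also acts on $N$. The relation $[e_r,z_r]=\nu$ gives $[e,f]+[e_r^\nu,z_r^0]=1$, and so
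\begin{equation}\label{eq: Clifford}
ef+fe=1\quad\text{on }N.
\end{equation}

Since $L$ is proper, Lemma \ref{lem: gamma} gives $\ell=0$. Thus $g=\Gamma_*\phi$ is an automorphism of $\bH$. Propositions \ref{prop: conjugation} and \ref{prop: cross} give
\[z_sg=g(z_s+\nu Y_{z_s}),\qquad\xi_rg=g(\xi_r+\nu e+\nu Y_{\xi_r}).\]
Modulo $\nu$, the first equation shows that $g^0$ commutes with all $z_s^0$. So $g^0$ induces an automorphism of $N$. Now compare coefficients of $\nu$, with $s=r$ in the first equation. The operators $Y_{z_r}$, $Y_{\xi_r}$ and $[z_r^0,g^\nu]$ map $\ker z_r^0$ into $K_r$. Therefore
\[fg^0=g^0f,\qquad\xi'g^0=g^0(\xi'+e)\qquad\text{on }N.\]

It follows that $f\xi'+fe$ is conjugate to $f\xi'$. The latter raises the height by three, so both are nilpotent. With respect to the height, $f\xi'+fe$ is block triangular with diagonal part $fe$. Hence $fe$ is nilpotent, and so is $ef$. But $ef=1+fe$ is invertible by \eqref{eq: Clifford}. We conclude that $N=0$.

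The space $N$ is the quotient of $\ker z_r^0/\im z_r^0$ by the images of the commuting nilpotent operators $z_s^0$. So $N=0$ forces $\ker z_r^0=\im z_r^0$. This says that $M$ is free over $\F[X_i]/(X_i^2)$.
\end{proof}

\medskip\noindent
{\bf Theorem \ref{thm: main}.} {\it Suppose $L\subset S^3$ is a proper link other than an unlink. Then $Kh(L;\Z)$ has a direct summand $\Z/2$.}
\begin{proof}
Suppose $L$ is proper and $Kh(L;\Z)$ has no direct summand $\Z/2$. We show by induction on the number of components that $L$ is an unlink. For knots this is Theorem \ref{thm: Cheng}.

Otherwise, Proposition \ref{prop: free} and Theorem \ref{thm: LS} show that $L$ is a split union of nonempty links $L'$ and $L''$. Both are proper. The Khovanov homology of any link has positive rank. So by the K\"unneth formula, $Kh(L';\Z)$ and $Kh(L'';\Z)$ are direct summands of $Kh(L;\Z)$ as ungraded groups. By induction, $L'$ and $L''$ are unlinks.
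\end{proof}

\begin{rem}
Properness is used only to make $\ell$ vanish. For the Hopf link,$M$ is not free and $\ell=z_r$, so the term $\nu\ell$ in Proposition \ref{prop: conjugation} cannot be dropped. Since our formula sees linking numbers only modulo two, the remaining cases of Conjecture \ref{conj} appear to need a further idea.
\end{rem}

\end{document}
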